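\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Rb}{R^{\mathrm{bar}}}
\DeclareMathOperator{\supp}{supp}

\title[Common crystal lattices from the Donaldson--Thomas series]
{Common Crystal Lattices\\ from the Donaldson--Thomas Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fei and Liu proved that a skew-symmetrizable quantum upper cluster algebra
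with a reddening sequence has a lattice independent of the seed, and that
the bar-invariant lifts of its distinguished residues form the common
triangular basis. We give a shorter proof in the same generality. An
element lies in the lattice exactly when its product with the
Donaldson--Thomas series of a seed has coefficients in the local ring
$A_0$. Mutation invariance follows by splitting one quantum dilogarithm
off this series. Finiteness, spanning and the inclusion of the cluster
monomials follow from a single support estimate along a reddening sequence.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A quantum upper cluster algebra is an intersection of quantum tori, one
for each seed. In a single torus, Lusztig's lemma produces bar-invariant
formal series that are natural candidates for a canonical basis. Why
should these series be finite, and why should different seeds give the
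same elements? Fei and Liu answered both questions for every
skew-symmetrizable seed with a reddening sequence
\cite[Theorems~1.1 and~2.8]{FL}. We give a shorter proof of their result,
based on the Donaldson--Thomas series of a seed.

The models for the construction are Lusztig's \emph{canonical basis} and
Kashiwara's \emph{global basis} \cite{Lusztig,Kashiwara}. Berenstein and
Zelevinsky found an analogue for acyclic seeds \cite{BZTri}. Qin
introduced the \emph{common triangular basis}, constructed candidate
series in each seed, and proved existence for several families from Lie
theory \cite{QinTri,QinDCB}. Qin and Shen treated unpunctured surfaces
\cite{QinShen}. Fei and Liu reached the general case by passing to limits
of products of cluster monomials. Their later sections, on boundary
operators and quantized coordinate rings, build on this theorem and are
not reproved here.

The \emph{Donaldson--Thomas series} is due to Kontsevich and Soibelman
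\cite{KS}. Fock and Goncharov decomposed a quantum mutation into a
monomial map and conjugation by a quantum dilogarithm \cite{FG}, and
Keller expressed the series as a product of such dilogarithms
\cite{Keller}. Gaiotto has recently proposed conjectural axioms that
constrain canonical bases of cluster algebras, together with this series,
by their behavior at $q=0$ \cite{Gaiotto}. The congruence below belongs
to that circle of ideas, and we claim no priority for it.

\subsection{Two properties of the series}
Let $u$ be the inverse of the quantum parameter. Write $X^m$ for the based
monomials of a seed $t$ and $\E_t$ for its Donaldson--Thomas series. The
limits used by Fei and Liu have the closed form $X^m\E_t^{-1}$
(Corollary~\ref{closed}). Their lift of degree $m$ is therefore the
bar-invariant solution $L$ of
\[ L\,\E_t\equiv X^m \pmod u. \]

The first property concerns two adjacent seeds. Their series are $H\Psi$
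and $H\Psi'$, where $\Psi,\Psi'$ are single dilogarithms and $H$ is a
series of elements Laurent in both seeds (Lemma~\ref{factor}). The
standard monomials $M_\ell$ of the mutation satisfy
$M_\ell\Psi\equiv X^\ell$. Hence the congruences in the two seeds follow
from one congruence that involves only $H$, and they have the same
solution (Proposition~\ref{invariance}).

The second property concerns a reddening sequence. All the dilogarithms
in $\E_t$ move exponents in the directions of one cone, whereas the last
seed of the sequence has the opposite cone. A series pointed at both ends
is thus confined to a box (Lemma~\ref{transport}).

\subsection{Comparison with the proof of Fei and Liu}
The plan of correcting for the bar in one seed and comparing across one
mutation is due to Fei and Liu. So is the use of standard monomials and
of a factor shared by two seeds. Our $H$ is the inverse of their series
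\cite[(2.1)]{FL}, and a factorization of this kind also occurs in the
mutation formula of \cite[\S8.4]{KS}. Placing all seeds in one completion
is standard in wall-crossing \cite{KS,GHKK}. The arguments for spanning
and uniqueness follow Qin \cite[Theorem~4.3.1]{QinTropical},
\cite[Lemma~6.3.2]{QinTri}.

The proof is simpler in three ways. First, Lemma~\ref{transport} replaces
both the degree--codegree correspondence \cite[Lemma~1.2]{FL} and the
transport of support functions \cite[Lemma~2.4]{FL}. Predecessor seeds,
codegrees and the opposite matrix no longer appear. Second, the mutation
step needs no limit, no explicit polynomials on lines, and no matrix
factorization for the intersection of two dominance orders, as used in
\cite[\S\S2.1--2.2]{FL}. Third, we work directly in any frozen pattern,
with no polarized seed and no transfer of coefficients. We use no result
of \cite{FL}. The outside inputs are the basic formalism of \cite{BZ} and
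the three standard facts (F1)--(F3) below, all of which \cite{FL} also uses.

\section{The Donaldson--Thomas series of a seed}

Our conventions agree with \cite[\S1]{FL}. Let $V$ be a finite vertex set
with mutable subset $U$, and put $R=\Z[v^{\pm1}]$ and $u=v^{-1}$. We
extend vectors in $\Z^U$ by zero to $\Z^V$. Seeds are indexed by the
vertices of the $|U|$-regular tree. A seed $t$ has an integer matrix
$(b_{ia})_{i\in U,a\in V}$ with mutable part $B_\mu$, and an integral skew
form $\Lambda$ on $\Z^V$. Put $p_i=-(b_{ia})_{a\in V}$ and
$p(r)=\sum_i r_ip_i$. \emph{Compatibility} means that
$\Lambda(p_i,a)=d_ia_i$ for all $a\in\Z^V$, where
$D=\operatorname{diag}(d_i)$ is a fixed positive integral symmetrizer. It
makes the $p_i$ linearly independent.

The torus $T_t$ has an $R$-basis $X^a=X_t^a$ with
$X^aX^b=v^{\Lambda(a,b)}X^{a+b}$, and $X_i=X^{e_i}$. With $Y^r=X^{p(r)}$
and $\langle a,r\rangle=\sum_{i\in U}d_ia_ir_i$ we have
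\begin{equation}\label{commute}
X^aY^r=u^{\langle a,r\rangle}X^{a+p(r)},\qquad
Y^rX^a=u^{-\langle a,r\rangle}X^{a+p(r)}.
\end{equation}
The localized upper algebra is $\cU=\bigcap_tT_t$, and $z_t$ denotes the
expansion of $z$ in $T_t$. The \emph{bar} is the anti-involution that
sends $v$ to $u$ and fixes the $X_t^a$ for all $t$ \cite[\S6]{BZ}. We call
$X_t^a$ a \emph{localized cluster monomial} if $a_i\ge0$ for $i\in U$.

Let $A_0\subset\Q(v)$ consist of the fractions $f/g$ with $f,g\in\Z[u]$
and $g(0)=\pm1$. Put $K=A_0[u^{-1}]$ and $\Rb=\Z[v+u]$. An element of $K$
has the same terms of nonpositive order at $u=0$ as exactly one element
of $\Rb$. Hence
\begin{equation}\label{split} K=\Rb\oplus uA_0 . \end{equation}
Let $\cC_t=p(\N^U)$. The \emph{dominance order} is defined by
$\ell\preceq m$ if $\ell\in m+\cC_t$. The ring $\widehat T_t$ consists of
the series over $K$ supported in a finite union of translates of $\cC_t$.
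A series is \emph{pointed} at its \emph{degree} $m$ if it is supported in
$m+\cC_t$ and has coefficient one at $m$. If $z,z'$ are pointed at $m,m'$,
their \emph{normalized product} is $[zz']=v^{-\Lambda(m,m')}zz'$. For two
series we write $f\equiv g$ if all coefficients of $f-g$ lie in $uA_0$.

Given $j\in U$ and a sign $\varepsilon$, let $\phi_\varepsilon$ be the
linear involution of $\Z^V$ that fixes $e_a$ for $a\ne j$ and sends $e_j$
to $-e_j+[-\varepsilon p_j]_+$. Here $[\,\cdot\,]_+$ is the coordinatewise
positive part. \emph{Tropical mutation} at $j$ sends $m$ to $m'=\phi_+m$
if $m_j\le0$ and to $m'=\phi_-m$ if $m_j\ge0$. A \emph{tropical point} is
a family $\gamma=(\gamma_t)$ whose adjacent members are related in this
way. An element of $\cU$ is \emph{compatibly pointed} at $\gamma$ if it is
pointed at $\gamma_t$ in each seed $t$. We use three known facts.

\begin{enumerate}
\item[(F1)] Along a mutation sequence, the $c$-vectors $c_i\in\Z^U$, which
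start at $c_i=e_i$, are sign-coherent \cite[Corollary~5.5]{GHKK}. If $c_j$
has sign $\varepsilon$, mutation at $j$ therefore replaces $c_j$ by $-c_j$
and each other $c_i$ by $c_i+[-\varepsilon b_{ij}]_+c_j$. The sequence is
\emph{reddening} if all the final $c_i$ are nonpositive.
\item[(F2)] Localized cluster monomials lie in $\cU$ \cite[\S5]{BZ} and are
compatibly pointed, by \cite[Theorems~5.3 and~6.1]{Tran},
\cite[Proposition~4.2]{NZ} and sign coherence.
\item[(F3)] If one seed has a reddening sequence, then every seed $t$ has
one. The mutable variables of its last seed $t[1]$ have degrees in $t$
whose mutable parts are the $-e_i$, $i\in U$, in some order
\cite{Muller}, \cite[Proposition~5.1.4]{QinTri}, \cite[\S2.3]{QinTropical}.
\end{enumerate}

Assume from now on that a reddening sequence exists, and choose one for
each seed. For $N\in\N^U$ let $I_N$ be the localized cluster monomial of
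$t[1]$ whose degree in $t$ is $-N$. Fei and Liu define
\[ S_m^t=\lim_{\min_iN_i\to\infty}[X^{m+N}I_N], \]
with the limit taken $u$-adically in each coefficient. An element
$x\in\Q(v)\otimes_R\cU$ has a unique formal expansion
$x=\sum_mc_m^t(x)S_m^t$ with indices in $\supp x_t+\cC_t$. Let $\cL_t$ be
the set of $x$ for which every $c_m^t(x)$ lies in $A_0$. The classes of
the $c_m^t(x)$ in $A_0/uA_0=\Z$ are the \emph{residue coordinates} of $x$.

A \emph{common triangular basis} is an $R$-basis $\{L_\gamma\}$ of $\cU$,
with $L_\gamma$ bar invariant and compatibly pointed at $\gamma$, that
satisfies two conditions in each seed $t$. It contains the localized
cluster monomials of $t$ and $t[1]$. When its elements are labeled by
their degrees in $t$,
\begin{equation}\label{triangular}
[X_iL_m]\in L_{m+e_i}+\sum_{\ell\prec m+e_i}u\Z[u]\,L_\ell
\qquad(i\in V,\ m\in\Z^V).
\end{equation}

\begin{theorem}[Fei--Liu]\label{main}
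Let $B_\mu$ be skew-symmetrizable and have a reddening sequence. The
following hold for every compatible choice of frozen vertices and of
$\Lambda$.
\begin{enumerate}
\item[(a)] The limits $S_m^t$ exist, and $\cL=\cL_t$ does not depend on
$t$. Neither do the residue coordinates, when indexed by tropical points.
They identify $\cL/u\cL$ with the free abelian group on these points.
\item[(b)] The unit vector at $\gamma$ has a unique bar-invariant lift
$L_\gamma\in\cL\cap\cU$, and this lift is compatibly pointed at $\gamma$.
The $L_\gamma$ form an $A_0$-basis of $\cL$ and an $R$-basis of $\cU$.
\item[(c)] For $m=\gamma_t$, the expansion
$L_\gamma=\sum_r\beta(r)X^{m+p(r)}$ is finite. It is the unique series
over $\Rb$ of the form $S_m^t+\sum_{\ell\prec m}\xi_\ell S_\ell^t$ with
$\xi_\ell\in uA_0$. The function $\beta$ depends only on $D$, the mutable
matrix of $t$, and the mutable part of $m$.
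\item[(d)] The $L_\gamma$ form the unique common triangular basis of $\cU$.
\end{enumerate}
\end{theorem}

In this section we write one mutation as a conjugation and compose these
conjugations along a reddening sequence. Section~\ref{second} constructs
the lifts and proves the theorem.

\subsection{One mutation}\label{one}
Fix $t'=\mu_jt$, and let primes refer to $t'$. Put $w=u^{d_j}$ and
$Y=X^{p_j}$. For either sign $\varepsilon$, the mutation rules of
\cite[\S\S3--4]{BZ} read
\begin{equation}\label{rules}
\begin{gathered}
X_j'=X^{\phi_\varepsilon e_j}+X^{\phi_\varepsilon e_j+\varepsilon p_j},\qquad
\Lambda'(a,b)=\Lambda(\phi_\varepsilon a,\phi_\varepsilon b),\\
\phi_\varepsilon p_j'=p_j'=-p_j,\qquad
\phi_\varepsilon p_i'=p_i+[-\varepsilon b_{ij}]_+p_j\quad(i\ne j).
\end{gathered}
\end{equation}
In particular $X_{t'}^a\mapsto X_t^{\phi_\varepsilon a}$ is an algebra
isomorphism $T_{t'}\to T_t$, which we also call $\phi_\varepsilon$.

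The \emph{standard monomials} are $M_\ell=X_t^\ell$ for $\ell_j\ge0$ and
$M_\ell=X_{t'}^{\ell'}$ for $\ell_j\le0$. Exchanging $t$ and $t'$ gives the
same family, with the label $\ell$ replaced by $\ell'$. They form a
bar-invariant $R$-basis of $T_t\cap T_{t'}$, as in \cite[\S5]{BZ}. Indeed,
let $T^0$ be the torus on the shared variables. Both tori are graded
subrings of the skew Laurent polynomial ring in $X_j$ over the division
ring of $T^0$. Their components of degree $s$ are $X_j^sT^0$ and
$(X_j')^{-s}T^0$. Since $X_jX_j'\in T^0$, the one with nonnegative exponent
is contained in the other.

The \emph{quantum dilogarithm} is the series
\[ \Psi_w(y)=\sum_{a\ge0}\psi_ay^a,\qquad
\psi_a=\frac{(-w)^a}{(1-w^2)(1-w^4)\cdots(1-w^{2a})}. \]
It satisfies $\Psi_w(w^2y)=(1+wy)\Psi_w(y)$, and $\psi_a\in uA_0$ for
$a>0$. The next lemma is the decomposition of Fock and Goncharov
\cite{FG}. We include the calculation to fix the signs.

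\begin{lemma}\label{conjugation}
For $z\in T_t\cap T_{t'}$ and either sign $\varepsilon$, we have
\[ z_t=\Psi_w(Y^\varepsilon)^{\varepsilon}\,\phi_\varepsilon(z_{t'})\,
\Psi_w(Y^\varepsilon)^{-\varepsilon} \]
as series supported in finitely many translates of $\N\varepsilon p_j$.
\end{lemma}
\begin{proof}
Both sides are algebra homomorphisms in $z$. They agree on $T^0$, which
commutes with $Y$. If $a_j=-1$, then
$Y^\varepsilon X^a=w^{2\varepsilon}X^aY^\varepsilon$, so the functional
equation gives
\[ \Psi_w(Y^\varepsilon)^{\varepsilon}X^a\Psi_w(Y^\varepsilon)^{-\varepsilon}
=X^a(1+w^\varepsilon Y^\varepsilon)=X^a+X^{a+\varepsilon p_j}. \]
Taking $a=\phi_\varepsilon e_j$ shows agreement on $X_j'$. Since
$X_jX_j'\in T^0$, they agree on $X_j$ as well. These elements generate the
intersection.
\end{proof}

Write $\Psi=\Psi_w(Y)$. In the seed $t$ we have $M_\ell=X^\ell$ for
$\ell_j\ge0$ and $M_\ell=\Psi X^\ell\Psi^{-1}$ for $\ell_j\le0$. Thus
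$M_\ell$ is pointed at $\ell$ with support in $\ell+\N p_j$, and
$M_\ell\Psi$ is $X^\ell\Psi$ or $\Psi X^\ell$, respectively. In both cases
\eqref{commute} gives
\begin{equation}\label{rankone}
M_\ell\Psi=\sum_{a\ge0}\psi_aw^{a|\ell_j|}X^{\ell+ap_j}\equiv X^\ell .
\end{equation}

To mutate infinite series we use a grading shared by the two seeds. Put
$\nu=\sum_{i\in U\setminus\{j\}}e_i$ and give $X^a$ the \emph{level}
$\tau(a)=\Lambda(a,\nu)$. Then $\tau(p_j)=0$ and $\tau(p_i)=d_i>0$ for
$i\ne j$. An element $x$ has level $d$ exactly when
$X^{-\nu}xX^\nu=v^{2d}x$. Since $X^\nu\in T^0$, the two seeds define the
same levels on $T_t\cap T_{t'}$, and $M_\ell$ has level $\tau(\ell)$. Let
$W$ be the ring of series $\sum_{d\ge d_0}z_d$ in which each $z_d$ is a
finite $K$-combination of standard monomials of level $d$. A series in $t$
and a series in $t'$ \emph{match} if they are the expansions of one
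element of $W$.

Call a set of exponents \emph{admissible} if its levels are bounded below
and each level is covered by finitely many translates of $\N p_j$. The
series over $K$ with admissible support form a ring $\widetilde T_t$ that
contains both $\widehat T_t$ and $W$. A nonempty admissible set has an
element maximal for dominance, namely the first point of a line in its
lowest level.

\subsection{Transport along a reddening sequence}
Let $t=t_0,\ldots,t_l=t[1]$ be the chosen reddening sequence, and write
$\cC=\cC_t$. Suppose step $s$ mutates at a vertex $j_s$ whose $c$-vector
in $t_{s-1}$ is $c^{(s)}$, of sign $\varepsilon_s$. Use
$\phi_{\varepsilon_s}$ to identify the exponents and the torus of $t_s$
with those of $t_{s-1}$. In this subsection all expansions are thereby
written in the monomials of $t$. By \eqref{rules} and (F1), the vectors
$p_i$ and $c_i$ obey the same recursion. So the vector $p_i$ of $t_s$
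becomes $p(c_i)$, where $c_i$ is the $i$th $c$-vector of $t_s$. In
particular $\cC_{t[1]}\subseteq-\cC$, and the dilogarithm of
Lemma~\ref{conjugation} at step $s$ is
\[ \Psi_s=\Psi_{w_s}\bigl(Y^{\varepsilon_sc^{(s)}}\bigr)^{\varepsilon_s},
\qquad w_s=u^{d_{j_s}}. \]
It is supported in $\cC$. The \emph{Donaldson--Thomas series} of $t$ is
\[ \E_t=\Psi_1\cdots\Psi_l=\sum_{r\in\N^U}\E_t(r)Y^r\in\widehat T_t,
\qquad \E_t(0)=1. \]
Its coefficients depend only on $B_\mu$, $D$ and the sequence, because
$Y^rY^{r'}=u^{-\langle rB_\mu,r'\rangle}Y^{r+r'}$.

\begin{lemma}\label{transport}
For $z\in\cU$ we have $z_t\E_t=\E_tz_{t[1]}$. Suppose that
$f_0,\ldots,f_l$ are series in the seeds $t_0,\ldots,t_l$ and that
consecutive ones match. If $f_0$ is pointed at $g$ in $t$ and $f_l$ is
pointed at $h$ in $t[1]$, then
\[ \supp f_l\subseteq(g+\cC)\cap(h-\cC). \]
In particular $f_l$ has finite support and $h\in g+\cC$.
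\end{lemma}
\begin{proof}
Lemma~\ref{conjugation} gives $z_{t_{s-1}}=\Psi_sz_{t_s}\Psi_s^{-1}$, and
the first assertion follows. Applied to each level of the element that
matches $f_{s-1}$ with $f_s$, the same lemma gives
$\supp f_s\subseteq\supp f_{s-1}+\cC$. Hence $\supp f_l\subseteq g+\cC$.
Pointedness in $t[1]$ gives $\supp f_l\subseteq h-\cC$. The intersection
is finite because the $p_i$ are independent.
\end{proof}

\begin{corollary}\label{closed}
Let $J$ be a localized cluster monomial of $t[1]$ with degree $h$ in $t$.
Then $J\E_t=\E_tX^h$, and $J$ is the only compatibly pointed element of
degree $h$ in $t$. The limit $S_m^t$ exists and equals $X^m\E_t^{-1}$.
\end{corollary}
\begin{proof}
The expansion $J_{t[1]}$ is a monomial $X^a$. Then $J_t=\E_tX^a\E_t^{-1}$
is pointed at $a$, so $a=h$. Let $z$ be compatibly pointed of degree $h$
in $t$. By (F2) it has the same tropical point as $J$, so its degree in
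$t[1]$ is also $h$. Lemma~\ref{transport} confines $z_{t[1]}$ to
$(h+\cC)\cap(h-\cC)=\{h\}$, whence $z=J$. Finally,
\[ [X^{m+N}I_N]=X^mX^NI_N=X^m\bigl(X^N\E_tX^{-N}\bigr)\E_t^{-1}, \]
and $X^N\E_tX^{-N}=\sum_ru^{2\langle N,r\rangle}\E_t(r)Y^r$ tends to $1$.
\end{proof}

Thus $I_N$, and hence $\E_t=(S_0^t)^{-1}$, do not depend on the chosen
sequence. Moreover, $c_m^t(x)$ is the coefficient of $X^m$ in $x\E_t$.

\section{Mutation invariance and the triangular basis}\label{second}

We first solve the congruence in one seed. We then show that the
solutions in adjacent seeds match, which allows us to apply
Lemma~\ref{transport} to them.

\subsection{The bar correction in one seed}

\begin{lemma}\label{correction}
For each $m$ there is a unique series $L_m^t\in\widehat T_t$ with
coefficients in $\Rb$ such that $L_m^t\E_t\equiv X^m$. It is also the only
such series in the ring $\widetilde T_t$ of any mutation at $t$. It is
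pointed at $m$, and its coefficient at $m+p(r)$ depends only on $r$, $D$,
$B_\mu$ and the mutable part of $m$.
\end{lemma}
\begin{proof}
Take $L=\sum_{r\in\N^U}\beta(r)X^{m+p(r)}$ with $\beta(0)=1$. The
coefficient of $X^{m+p(r)}$ in $L\E_t$ is
\[ \beta(r)+\sum_{0\le s\le r,\ s\ne r}
u^{\langle m+p(s),\,r-s\rangle}\beta(s)\,\E_t(r-s). \]
For $r\ne0$, by \eqref{split} exactly one $\beta(r)\in\Rb$ puts this in
$uA_0$. The recursion involves only the stated data.

Suppose the difference $f$ of two solutions is nonzero. At a maximal
exponent of its support, $f$ and $f\E_t$ have the same coefficient. This
coefficient lies in $\Rb\cap uA_0=0$, a contradiction.
\end{proof}

\subsection{The factor shared by adjacent seeds}
We return to the mutation $t'=\mu_jt$ of Section~\ref{one}, and write
$\Psi'=\Psi_w(X_{t'}^{p_j'})$ for the counterpart of $\Psi$ in $t'$.

If $z$ is compatibly pointed of degree $m$ in $t$, then its component of
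lowest level is $M_m$. Indeed, pointedness in $t$ shows that this
component is a combination of the $M_\ell$ with $\ell=m+ap_j$ and $a\ge0$,
in which $M_m$ has coefficient one. Here $\ell'=m'-ap_j'$, so pointedness
in $t'$ gives $a\le0$.

\begin{lemma}\label{factor}
There is an element $H\in W$, equal to $1$ plus terms of positive level,
such that $\E_t=H\Psi$ in $\widetilde T_t$ and $\E_{t'}=H\Psi'$ in
$\widetilde T_{t'}$.
\end{lemma}
\begin{proof}
Tropical mutation at $j$ fixes $-\nu$. By (F2) and Corollary~\ref{closed},
the seeds $t$ and $t'$ therefore have the same element $I_\nu$. Its lowest
component is $X^{-\nu}$, so $F=I_\nu X^\nu$ is $1$ plus terms of positive
level. Consider the equation
\begin{equation}\label{intertwine} I_\nu Z=ZX^{-\nu} \end{equation}
for $Z=\sum_{d\ge0}Z_d$ in $W$ or in $\widetilde T_t$, where subscripts
denote levels. It is equivalent to $F\,X^{-\nu}ZX^\nu=Z$, that is, to
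\[ (1-v^{2d})Z_d=\sum_{0\le e<d}v^{2e}F_{d-e}Z_e\qquad(d>0). \]
Since $1-v^{2d}$ is a unit of $K$, there is exactly one solution for each
$Z_0$. Let $H$ be the solution in $W$ with $H_0=1$. This definition is
symmetric in $t$ and $t'$, so it suffices to prove $\E_t=H\Psi$.

The series $\E_t$ solves \eqref{intertwine} by Corollary~\ref{closed}, and
$H\Psi$ solves it because $\Psi$ commutes with $X^\nu$. It remains to
compare their components of level zero. That of $\E_t$ is a power series
$\Phi$ in $Y$ with constant term one. The lowest component of
$I_{e_j}\E_t=\E_tX_j^{-1}$ is $M_{-e_j}\Phi=\Phi X_j^{-1}$. Since
$M_{-e_j}=\Psi X_j^{-1}\Psi^{-1}$, the series $\Psi^{-1}\Phi$ commutes with
$X_j$. By \eqref{commute} it is constant, so $\Phi=\Psi$.
\end{proof}

\begin{proposition}\label{invariance}
The series $L_m^t$ and $L_{m'}^{t'}$ are the two expansions of an element
\[ Z=M_m+\sum_{\tau(\ell)>\tau(m)}\beta_\ell M_\ell\in W,\qquad
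\beta_\ell\in\Rb. \]
\end{proposition}
\begin{proof}
The component of level $d$ in $ZH$ is $Z_d+\sum_{e<d}Z_eH_{d-e}$, and the
last sum is a finite $K$-combination of standard monomials. By
\eqref{split} we can choose the $\beta_\ell$, one level at a time, so that
\[ ZH=M_m+\sum_{\tau(\ell)>\tau(m)}\xi_\ell M_\ell,\qquad\xi_\ell\in uA_0. \]
Lemma~\ref{factor} and \eqref{rankone} now give
\[ Z\E_t=M_m\Psi+\sum_\ell\xi_\ell M_\ell\Psi\equiv X^m \]
in $\widetilde T_t$, the sum being finite in each level. The $M_\ell$ are
bar invariant, so $Z_t$ has coefficients in $\Rb$. Hence $Z_t=L_m^t$ by
Lemma~\ref{correction}. The same argument in $t'$ gives
$Z_{t'}=L_{m'}^{t'}$.
\end{proof}

\subsection{Finite expansions and spanning}

\begin{proposition}\label{basis}
For each tropical point $\gamma$, the series $L_{\gamma_t}^t$ are the
Laurent expansions of one element $L_\gamma\in\cU$. These elements form an
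$R$-basis of $\cU$.
\end{proposition}
\begin{proof}
By Proposition~\ref{invariance} and Lemma~\ref{transport}, the series
attached to $\gamma$ in a seed $t[1]$ is finite. If one of the two series
in Proposition~\ref{invariance} is finite, then $Z$ has finitely many
levels and lies in the intersection of the two tori. So all the series are
finite and represent one element of $\cU$. The $L_\gamma$ are independent,
since they are pointed at distinct degrees.

Let $z\in\cU$. In each seed, successive subtraction gives a formal
expansion $z_t=\sum_ma_m^tL_m^t$ with $a_m^t\in R$ and indices in
$\supp z_t+\cC_t$. For adjacent seeds $t,t'$, we can also subtract lowest
levels in $W$, because the lowest component of $L_m^t$ is $M_m$. This
gives an expansion $z=\sum_ma_mL_m^t$ in $W$ with finitely many indices in
each level. The indices with $a_m\ne a_m^t$ form an admissible set, and a
maximal one would contradict $\sum_m(a_m-a_m^t)L_m^t=0$. Thus $a_m^t=a_m$,
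and likewise $a_{m'}^{t'}=a_m$. The coefficient of $L_\gamma$ is therefore
the same in all seeds.

Suppose this coefficient is nonzero. With the identifications of
Lemma~\ref{transport}, let $g$ and $h$ be the degrees of $\gamma$ in $t$
and $t[1]$. The expansions in these seeds give $g\in\supp z_t+\cC$ and
$h\in\supp z_{t[1]}-\cC$, and the lemma gives $g\in h-\cC$. Hence $g$ lies
in the finite set $(\supp z_t+\cC)\cap(\supp z_{t[1]}-\cC)$, and the
expansion of $z$ is finite.
\end{proof}

\subsection{The lattice and triangularity}

\begin{proof}[Proof of Theorem~\ref{main}]
The limits exist by Corollary~\ref{closed}. Write an element of
$\Q(v)\otimes_R\cU$ as a finite sum $x=\sum a_\gamma L_\gamma$, and recall
that $c_m^t(x)$ is the coefficient of $X^m$ in $x\E_t$. Each
$L_\gamma\E_t$ is pointed at $\gamma_t$ and congruent to $X^{\gamma_t}$.
If all $a_\gamma$ lie in $A_0$, it follows that $x\in\cL_t$, with residue
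coordinate $a_\gamma\bmod u$ at $\gamma_t$. Otherwise choose $\gamma$ with
$a_\gamma\notin A_0$ and $\gamma_t$ maximal. Then
$c_{\gamma_t}^t(x)\in a_\gamma+A_0$, so $x\notin\cL_t$. Thus
$\cL_t=\bigoplus_\gamma A_0L_\gamma$, which proves (a). A bar-invariant
element of $\cL\cap\cU$ has coordinates in $\Rb\cap A_0=\Z$ and is
determined by its residue. With Proposition~\ref{basis} this gives (b).
Since $S_m^t=X^m\E_t^{-1}$, part (c) follows from Lemma~\ref{correction}
and Proposition~\ref{basis}.

For (d), label the lifts by their degrees in $t$. If $X^b$ is a localized
cluster monomial of $t$, then $\langle b,r\rangle\ge0$ for all
$r\in\N^U$. So \eqref{commute} gives
\begin{equation}\label{multiply}
[X^bL_m]\,\E_t=v^{-\Lambda(b,m)}X^b\,(L_m\E_t)\equiv X^{b+m}.
\end{equation}
Thus $[X^bL_m]$ lies in $\cL\cap\cU$, has the unit residue at $b+m$, and
is pointed there. Its other coordinates belong to $R\cap uA_0=u\Z[u]$,
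which proves \eqref{triangular}. Corollary~\ref{closed} with $J=1$ gives
$L_0=1$, so that $\E_t\equiv1$. Now \eqref{multiply} with $m=0$ and
Lemma~\ref{correction} give $X^b=L_b$. As $t$ is arbitrary, the basis
contains all localized cluster monomials and is a common triangular basis.

Finally, let $\{L_m^\circ\}$ be any common triangular basis. Given $m$,
put $N_i=\max(-m_i,0)$ for $i\in U$ and $P_m=[X^{m+N}I_N]$. For a frozen
vertex $f$, the product $[X_fL_\ell^\circ]$ is bar invariant, so it equals
$L_{\ell+e_f}^\circ$ by \eqref{triangular}. Hence frozen Laurent monomials
translate the labels. For $i\in U$ we have
$v^{-\Lambda(e_i,\ell)}X_iL_{\ell+p(r)}^\circ
=u^{d_ir_i}[X_iL_{\ell+p(r)}^\circ]$. Starting from $I_N=L_{-N}^\circ$ and
applying \eqref{triangular} repeatedly, we obtain
\[ P_m\in L_m^\circ+\sum_{\ell\prec m}u\Z[u]\,L_\ell^\circ. \]
On the other hand, Corollary~\ref{closed} and $\E_t\equiv1$ give
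\[ P_m\E_t=X^mX^N\E_tX^{-N}
=\sum_ru^{\langle m+2N,r\rangle}\E_t(r)X^{m+p(r)}\equiv X^m. \]
Induction on $\sum_ir_i$, for all $m$ at once, now shows that the
coefficient of $L_m^\circ\E_t$ at $m+p(r)$ lies in $uA_0$ for $r\ne0$.
Hence $L_m^\circ=L_m$ by Lemma~\ref{correction}.
\end{proof}

\end{document}
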